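# A short proof of the limit theorems for random polytopes with vertices on a convex surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_n$ be the convex hull of $n$ random points on the boundary of a smooth convex body in $\mathbb R^d$. Turchi and Wespi proved that every intrinsic volume $V_\ell(K_n)$, $1\le\ell\le d$, has variance of order $n^{-(d+3)/(d-1)}$ and satisfies a strong law and a quantitative central limit theorem. We derive all three results from one deterministic estimate for the effect of adding a point. The lower variance bound needs no construction of local configurations: it comes from the fact that a nearly duplicated point adds almost nothing. The proof also removes the logarithmic factor from the rate in the central limit theorem.

## 1. Introduction

Let $d\ge2$. Let $K\subset\mathbb R^d$ be a convex body of class $C^2_+$, meaning that its boundary $S$ is $C^2$ with positive Gaussian curvature. Let $\mu$ be a probability measure on $S$ whose density with respect to surface measure lies between two positive constants. Take independent points $X_1,X_2,\dots$ with law $\mu$, and put
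$$\mathcal X_n=\{X_1,\dots,X_n\},\qquad K_n=\operatorname{conv}\mathcal X_n .$$
Fix $\ell\in\{1,\dots,d\}$, and write
$$W_n=V_\ell(K_n)-\mathbb EV_\ell(K_n),\qquad \sigma_n^2=\operatorname{Var}V_\ell(K_n).$$
The letters $c,C$ denote positive constants that depend only on $K,\mu,\ell$ and may change from line to line. The standard normal distribution function is $\Phi$.

**Theorem.** *For all sufficiently large $n$,*
$$c\,n^{-\frac{d+3}{d-1}}\le\sigma_n^2\le C\,n^{-\frac{d+3}{d-1}},\tag{A}$$
$$\sup_{t\in\mathbb R}\big|\mathbb P(W_n/\sigma_n\le t)-\Phi(t)\big|\le C\,n^{-1/2}.\tag{B}$$
*Moreover, $n^{2/(d-1)}W_n\to0$ almost surely. If $\mu$ is normalized surface measure, then*
$$n^{\frac2{d-1}}\big(V_\ell(K)-V_\ell(K_n)\big)\to c_{d,\ell,K}\quad\text{almost surely}.\tag{C}$$

Here $c_{d,\ell,K}>0$ is the constant in Reitzner's theorem [10, Theorem 1], which states that for normalized surface measure
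$$n^{\frac2{d-1}}\big(V_\ell(K)-\mathbb EV_\ell(K_n)\big)\to c_{d,\ell,K}.\tag{1}$$

### Previous results

For the volume ($\ell=d$), the upper bound in (A) is due to Reitzner [11], the lower bound to Richardson, Vu and Wu [14], and the quantitative central limit theorem to Thäle [16]. Turchi and Wespi [17] treated all $\ell$ for normalized surface measure. They proved (A), (C), and (B) with the weaker rate $n^{-1/2}(\log n)^{3+6/(d-1)}$.

Besau, Rosen and Thäle [2] treated weighted volumes and non-uniform densities, also with a logarithmic loss. Reitzner and Sonnleitner [13] proved central limit theorems for the face numbers of $K_n$. For points chosen *inside* $K$, rates without logarithms are due to Lachièze-Rey, Schulte and Yukich [7].

The proof in [17] is the only one I know for all $\ell$ in the present model. It has three separate geometric parts:

- The upper variance bound integrates over pairs of projected facets and uses the economic cap covering theorem, following [1].
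- The lower bound constructs simplices in many small caps and conditions on all points but their apexes, following [12, 14]. Recent work on related models, such as [9], still uses this method.
- The central limit theorem uses surface bodies and visibility regions.

### What is new

Lemma 1 below, together with two short probabilistic lemmas, replaces all three parts. We need no cap covering theorem, floating or surface bodies, osculating paraboloids, special simplices, or angle estimates on Grassmannians. All $K$ and all $\ell$ are treated at once. To my knowledge, the argument for the lower bound is new, and so is the rate (B) in this generality.

Apart from textbook facts, we use three outside results, all also used in [17]. Two are general inequalities for functions of independent variables: the Efron–Stein inequality and the normal approximation bound of Lachièze-Rey and Peccati. The third is (1), which serves only to identify the limit in (C).

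### Standard facts

Put $m=d-1$ and
$$\eta_n=n^{-(d+1)/m}=n^{-1-2/m}.$$
Then (A) says that $\sigma_n^2$ has order $n\eta_n^2$. By translating and scaling, assume $0\in K$ and $\operatorname{diam}K=1$. Write $B(z,r)$ for a closed ball and $B=B(0,1)$.

Let $u_z$ be the outer unit normal at $z\in S$. Every unit vector is of this form. There is $\lambda\ge1$ such that
$$|z-q|^2\le\lambda\langle z-q,u_z\rangle,\qquad |u_z-u_a|\le\lambda|z-a|\qquad(z,a\in S,\ q\in K).\tag{2}$$
The first inequality says that $K$ lies in a ball of radius $\lambda/2$ touching it at $z$, which is Blaschke's rolling theorem [15, §3.2]. The second says that the Gauss map is Lipschitz. Since $\langle q-a,u_a\rangle\le0$, it follows that
$$\langle q-a,u_z\rangle\le\langle q-a,u_z-u_a\rangle\le\lambda|q-a|\,|z-a|.\tag{3}$$
We also have
$$c\,r^m\le\mu(B(z,r))\le C\,r^m\qquad(z\in S,\ 0<r\le1),\tag{4}$$
and the upper bound holds for all $r>0$.

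On nonempty compact convex sets, $V_\ell$ is a continuous, monotone valuation, homogeneous of degree $\ell$. The Steiner and Crofton formulas [15, Chapter 4] state that
$$\operatorname{vol}(P+B)=\sum_{j=0}^d\kappa_{d-j}V_j(P),\qquad V_\ell(P)=\Lambda\{L:L\cap P\ne\emptyset\}.$$
Here $\kappa_j$ is the volume of the $j$-dimensional unit ball, and $\Lambda$ is the suitably normalized invariant measure on affine $(d-\ell)$-flats.

## 2. Adding a point

For a finite nonempty set $A\subset S$ and $x,y\in S$, put $F(A)=V_\ell(\operatorname{conv}A)$ and
$$D_x(A)=F(A\cup\{x\})-F(A),\qquad D_{x,y}(A)=D_x(A\cup\{y\})-D_x(A).$$
The second difference $D_{x,y}$ is symmetric in $x$ and $y$. Define the radius of the largest hole of $A$ near $x$ by
$$R(x,A)=\max\big\{\operatorname{dist}(z,A):\ z\in S,\ |z-x|\le\lambda\operatorname{dist}(z,A)\big\}.$$
Taking $z=x$ shows that $R(x,A)\ge\operatorname{dist}(x,A)$. Enlarging $A$ can only decrease $R(x,A)$. The function $R$ is upper semicontinuous, hence measurable. It plays the role of a radius of stabilization, as in [7, 13].

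**Lemma 1.** *Let $R=R(x,A)$. Then*

(a) $0\le D_x(A)\le C\operatorname{dist}(x,A)\,R^d\le CR^{d+1}$;

(b) $D_{x,y}(A)=0$ *whenever* $|x-y|>2\lambda R$.

*Proof.* Let $P=\operatorname{conv}A$ and $Q=\operatorname{conv}(A\cup\{x\})$. For $z\in S$ put
$$h(z)=\max_{a\in A}\langle a,u_z\rangle,\qquad \Gamma_z=\{q\in K:\langle q,u_z\rangle>h(z)\}.$$
If $q\in\Gamma_z$ and $a\in A$, then (2) and (3) give
$$|z-q|^2\le\lambda\langle z-q,u_z\rangle\le\lambda\langle z-a,u_z\rangle\le\lambda^2|z-a|^2 .$$
Thus $\Gamma_z\subset B(z,\lambda\operatorname{dist}(z,A))$. By the definition of $R$,
$$x\in\Gamma_z\quad\Longrightarrow\quad\Gamma_z\subset B(z,\lambda R).\tag{5}$$

(a) Let $U=(Q+B)\setminus(P+B)$. Steiner's formula and the monotonicity of every $V_j$ give
$$0\le\kappa_{d-\ell}D_x(A)\le\operatorname{vol}U.$$
We show that $U$ is thin and has small diameter.

Let $a\in A$ be nearest to $x$, and put $\delta=2\lambda^2|x-a|R\le2\lambda^2R^2$. If $x\in\Gamma_z$, then (5) gives $|z-a|\le\lambda R+R\le2\lambda R$. By (3),
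$$\langle x,u_z\rangle-h(z)\le\langle x-a,u_z\rangle\le\delta .$$
If $x\notin\Gamma_z$, the left side is at most $0$. Comparing support functions, we obtain $Q\subset P+\delta B$.

Next take $w=q+b\in U$, with $q\in Q$ and $b\in B$. Since $w\notin P+B$, some $z\in S$ satisfies
$$\langle q,u_z\rangle+\langle b,u_z\rangle>h(z)+1 .$$
Then $q\in\Gamma_z$, which forces $x\in\Gamma_z$ because $q\in Q$. Also
$$|b-u_z|^2\le2-2\langle b,u_z\rangle\le2\big(\langle q,u_z\rangle-h(z)\big)\le2\delta\le4\lambda^2R^2 .$$
Together with (5) and (2), this yields
$$|w-(x+u_x)|\le|q-x|+|b-u_z|+|u_z-u_x|\le5\lambda^2R .$$

So, with $G=B(x+u_x,5\lambda^2R)$,
$$U\subset\{w\in G:\ 1<\operatorname{dist}(w,P)\le1+\delta\}.$$
For $t>0$, the level set $\{w\in G:\operatorname{dist}(w,P)=t\}$ lies in the boundary of the convex set $G\cap(P+tB)$. By monotonicity of surface area, its area is at most that of $\partial G$. The coarea formula now gives
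$$\operatorname{vol}U\le C\delta R^{d-1}\le C|x-a|R^d.$$

(b) If the segment $[x,y]$ missed $P$, strict separation would put $x$ and $y$ in a common cap $\Gamma_z$. Then (5) would give $|x-y|\le2\lambda R$. So there is a point $p\in[x,y]\cap P$.

Let $Q'=\operatorname{conv}(A\cup\{y\})$. Since $[x,p]\subset Q$ and $[p,y]\subset Q'$,
$$\operatorname{conv}(A\cup\{x,y\})=\bigcup_{s\in[x,y]}\operatorname{conv}(P\cup\{s\})=Q\cup Q'.$$
Every closed half-space containing $P$ contains $p$, hence $x$ or $y$, hence $Q$ or $Q'$. Therefore $Q\cap Q'=P$. The valuation identity
$$V_\ell(Q\cup Q')+V_\ell(Q\cap Q')=V_\ell(Q)+V_\ell(Q')$$
is now exactly the statement $D_{x,y}(A)=0$. ∎

**Lemma 2.** *For $p>0$, $n\ge1$ and $x\in S$, we have $\mathbb ER(x,\mathcal X_n)^p\le C_p\,n^{-p/m}$.*

*Proof.* Write $R=R(x,\mathcal X_n)$, and note that $R\le1$. For $0<t<1$, fix a maximal $t/2$-separated subset of $S\cap B(x,2\lambda t)$. By comparison of volumes, it has at most $C$ points.

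If $t<R\le2t$, then some $z\in S\cap B(x,2\lambda t)$ has $\operatorname{dist}(z,\mathcal X_n)>t$. So the ball of radius $t/2$ about one of the fixed points contains no sample point. By (4),
$$\mathbb P(t<R\le2t)\le Ce^{-cnt^m}.$$
Multiply by $t^{p-1}$ and integrate over $0<t<1$. The left side becomes $p^{-1}(1-2^{-p})\mathbb ER^p$, and the right side becomes at most $C_pn^{-p/m}$. ∎

The two lemmas give, uniformly in $x\in S$,
$$\mathbb ED_x(\mathcal X_n)^p\le C_p\,\eta_n^p.\tag{6}$$
In particular, the mean gain from one more point,
$$g_n=\mathbb EV_\ell(K_{n+1})-\mathbb EV_\ell(K_n)=\int\mathbb ED_x(\mathcal X_n)\,\mu(dx),$$
satisfies $0\le g_n\le C\eta_n$.

## 3. The upper variance bound and the strong law

As in [11], apply the Efron–Stein inequality [4] in the form
$$\sigma_n^2\le n\,\mathbb E\big(F(\mathcal X_n)-F(\mathcal X_{n-1})\big)^2 .$$
By (6), the right side is at most $Cn\eta_n^2$. This is the upper bound in (A).

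The strong law follows by the usual subsequence argument [1, 17]. We have $\mathbb E(n^{2/m}W_n)^2\le C/n$. By Chebyshev's inequality and the Borel–Cantelli lemma, $n^{2/m}W_n\to0$ almost surely along the squares. Since $V_\ell(K_n)$ is nondecreasing, for $k^2\le n\le(k+1)^2$ we have
$$|W_n|\le|W_{k^2}|+|W_{(k+1)^2}|+\sum_{k^2\le j<(k+1)^2}g_j .$$
The last sum is at most $Ck\eta_{k^2}=o(n^{-2/m})$. Hence $n^{2/m}W_n\to0$ almost surely, and (1) gives (C).

## 4. The lower variance bound

We first show that a typical new point gains order $\eta_n$. The deletion argument in the proof is in the spirit of Clarkson and Shor [3].

**Lemma 3.** *For $n\ge d$, we have $g_n\ge c\,\eta_n$.*

*Proof.* Let $0<t<1$, and let $L$ be a flat that meets $K$ but misses $(1-t)K$. Separate $L$ strictly from $(1-t)K$. Since $\langle z,u_z\rangle\le1$ on $S$, we find $z\in S$ with
$$L\subset H=\{y:\langle z-y,u_z\rangle<t\}.$$
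By (2), $K\cap H\subset B(z,\sqrt{\lambda t})$. If $K_n$ meets $L$, then some $X_i$ lies in $H$. By (4), this has probability at most $Cnt^{m/2}$, which is at most $1/2$ for $t=cn^{-2/m}$ with $c$ small.

The sample is almost surely dense in $S$, so $\mathbb EV_\ell(K_k)\to V_\ell(K)$. Crofton's formula therefore gives
$$\sum_{k\ge n}g_k=V_\ell(K)-\mathbb EV_\ell(K_n)\ge\tfrac12\big(V_\ell(K)-V_\ell((1-t)K)\big)\ge c\,n^{-2/m}.$$
On the other hand, $g_k\le C\eta_k$ gives $\sum_{k\ge Mn}g_k\le C(Mn)^{-2/m}$ for every integer $M\ge1$. So for a large fixed $M$,
$$\sum_{n\le k<Mn}g_k\ge c\,n^{-2/m}.\tag{7}$$

It remains to compare these terms with $g_n$. Let $k>d$. By Crofton's formula, $D_x(\mathcal X_k)$ is the measure of the flats that miss $K_k$ and meet $\operatorname{conv}(\mathcal X_k\cup\{x\})$. By Carathéodory's theorem, such a flat meets the convex hull of $x$ and at most $d$ sample points. Both properties of the flat survive the deletion of any other sample point. Hence
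$$(k-d)\,D_x(\mathcal X_k)\le\sum_{i=1}^kD_x\big(\{X_j:j\le k,\ j\ne i\}\big).$$
Taking expectations and integrating over $x$ gives $(k-d)g_k\le kg_{k-1}$. That is, $g_k/\binom kd$ is nonincreasing for $k\ge d$. So $g_k\le(dM)^dg_n$ for $n\le k<Mn$, and (7) gives $ng_n\ge cn^{-2/m}$. ∎

By contrast, Lemma 1(a) says that a point very close to an existing one gains much less than $\eta_n$. We detect this discrepancy with the second Hoeffding projection [5]. Variance bounds by projection are classical; see [6, §2], and [8] for the Poisson analogue. The first projection would not suffice here, since it vanishes for the uniform measure on a sphere.

**Proof of the lower bound in (A).** For a bounded symmetric function $\phi$ on $S^2$, put
$$\phi^\circ(x,y)=\phi(x,y)-\int\phi(x,\cdot)\,d\mu-\int\phi(\cdot,y)\,d\mu+\iint\phi\,d\mu\,d\mu .$$
This function has mean zero in each variable separately.

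Take $A=\mathcal X_{n-2}$ and $\phi(x,y)=\mathbb EF(A\cup\{x,y\})$. The variables $H_{ij}=\phi^\circ(X_i,X_j)$, $i<j\le n$, are centred and pairwise orthogonal. Conditioning on $X_i,X_j$ shows that $\mathbb E[W_nH_{ij}]=\mathbb EH_{ij}^2$. Expanding $\mathbb E(W_n-\sum_{i<j}H_{ij})^2\ge0$ gives
$$\sigma_n^2\ge\binom n2\iint(\phi^\circ)^2\,d\mu\,d\mu.\tag{8}$$

Let $\psi(x,y)=\mathbb ED_{x,y}(A)$. The difference $\phi-\psi$ is a function of $x$ plus a function of $y$, so $\phi^\circ=\psi^\circ$. With $R=R(x,A)$, Lemma 1 and the monotonicity of $R$ give
$$|D_{x,y}(A)|\le CR^{d+1}\,\mathbf 1\{|x-y|\le2\lambda R\}.$$
By (4) and Lemma 2, for every $x$,
$$\int|\psi(x,y)|\,\mu(dy)\le C\,\mathbb ER^{d+1+m}\le C\eta_n/n .$$
Since $\psi$ is symmetric, it follows that $|\phi^\circ-\psi|\le C\eta_n/n$ everywhere.

Now let $0<\varepsilon<1$ and $|x-y|\le\varepsilon n^{-1/m}$. By Lemmas 1(a) and 2,
$$\mathbb ED_x(A\cup\{y\})\le C|x-y|\,\mathbb ER^d\le C\varepsilon\eta_n .$$
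Therefore
$$-\phi^\circ(x,y)\ge\mathbb ED_x(A)-C(\varepsilon+1/n)\eta_n ,$$
with $C$ independent of $\varepsilon$. By Lemma 3, we can fix $\varepsilon$ so small that the subtracted term is at most $g_{n-2}/2$ for all large $n$.

For each $x$, the points $y$ under consideration have measure at least $c/n$, by (4). The $\mu$-average of $\mathbb ED_x(A)$ is $g_{n-2}$. So Jensen's inequality and Lemma 3 give
$$\iint(\phi^\circ)^2\,d\mu\,d\mu\ge\frac cn\int\Big(\mathbb ED_x(A)-\frac{g_{n-2}}2\Big)_+^2\,\mu(dx)\ge\frac cn\Big(\frac{g_{n-2}}2\Big)^2\ge\frac{c\,\eta_n^2}n .$$
By (8), $\sigma_n^2\ge cn\eta_n^2$. ∎

## 5. Normal approximation

We first state the general bound that we use. Let $X,X',X''$ be independent copies of a vector of $n$ i.i.d. points of a Polish space. A *recombination* is a vector $Z$ whose $i$-th coordinate is a prescribed one of $X_i,X_i',X_i''$, for each $i$. Let $Z^i$ be $Z$ with its $i$-th coordinate replaced by $X_i'$. For a bounded, measurable, symmetric function $f$ of $n$ points, put
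$$\Delta_if(Z)=f(Z)-f(Z^i),\qquad\Delta_{ij}f(Z)=\Delta_if(Z)-\Delta_if(Z^j).$$
With suprema over all recombinations $Y,Y',Z,Z'$, define
$$\begin{aligned}
\beta_1&=\sup\mathbb E\big[\mathbf 1\{\Delta_{12}f(Y)\ne0\}\,(\Delta_1f(Z))^2(\Delta_2f(Z'))^2\big],\\
\beta_2&=\sup\mathbb E\big[\mathbf 1\{\Delta_{12}f(Y)\ne0,\ \Delta_{13}f(Y')\ne0\}\,(\Delta_2f(Z))^2(\Delta_3f(Z'))^2\big].
\end{aligned}$$

**Proposition** (Lachièze-Rey and Peccati [6, Theorem 5.1]). *If $\sigma^2=\operatorname{Var}f(X)>0$, then the Kolmogorov distance between $(f(X)-\mathbb Ef(X))/\sigma$ and a standard normal variable is at most an absolute constant times*
$$\frac{\sqrt n}{\sigma^2}\Big(\sqrt{n\beta_1}+\sqrt{n^2\beta_2}+\sqrt{\mathbb E(\Delta_1f(X))^4}\Big)+\frac n{\sigma^3}\sqrt{\mathbb E(\Delta_1f(X))^6}.\tag{9}$$

The last term of (9) bounds the last two terms in the statement in [6], by the Cauchy–Schwarz inequality.

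**Proof of (B).** Take $f(x_1,\dots,x_n)=F(\{x_1,\dots,x_n\})$, and fix recombinations $Y,Y',Z,Z'$. Call $\{Y_4,\dots,Y_n\}$ the *tail* of $Y$, and likewise for the other three vectors. Each tail is distributed as $\mathcal X_{n-3}$. For $i=1,2,3$ let $T_i=\{X_i,X_i',X_i''\}$. These three sets are independent of each other and of the family of tails.

Let $R_i$ be the largest of the twelve numbers $R(x,A)$, where $x\in T_i$ and $A$ is one of the four tails. By Lemma 2,
$$\mathbb ER_i^p\le C_pn^{-p/m}.$$

Let $V$ be any of the four vectors, and let $i,j\le3$ be distinct. Then $\Delta_if(V)$ is a difference of two terms $D_x(A)$, and $\Delta_{ij}f(V)$ is a signed sum of four terms $D_{x,y}(A)$. In each term $x\in T_i$ and $y\in T_j$, and $A$ consists of the remaining coordinates of $V$, so it contains the tail of $V$. Lemma 1 and the monotonicity of $R$ give
$$|\Delta_if(V)|\le CR_i^{d+1},\qquad\Delta_{ij}f(V)\ne0\ \Longrightarrow\ \operatorname{dist}(T_i,T_j)\le2\lambda R_i .$$
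In particular, taking $V=X$ shows that $\mathbb E|\Delta_1f(X)|^p\le C_p\eta_n^p$.

Split according to which $R_k$ is largest. The expectation defining $\beta_2$ is then at most
$$C\sum_{k=1}^3\mathbb E\Big[R_k^{4(d+1)}\,\mathbf 1\big\{\operatorname{dist}(T_1,T_2)\le2\lambda R_k,\ \operatorname{dist}(T_1,T_3)\le2\lambda R_k\big\}\Big].$$
In the $k$-th term, condition on the tails and on $T_k$. This fixes $R_k$. Integrate out the other two sets one at a time, leaving $T_1$ for last if $k\ne1$. By (4), each integration contributes a factor of at most $CR_k^m$. Therefore
$$\beta_2\le Cn^{-(4(d+1)+2m)/m}=C\eta_n^4/n^2 .$$
The same argument with only $T_1$ and $T_2$ gives $\beta_1\le C\eta_n^4/n$.

Since $\sigma_n^2\ge cn\eta_n^2$, the quantity (9) is at most
$$C\,\frac{\sqrt n\,\eta_n^2}{n\eta_n^2}+C\,\frac{n\,\eta_n^3}{(n\eta_n^2)^{3/2}}\le\frac C{\sqrt n}.$$
This proves (B) and completes the proof of the Theorem. ∎

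**Remark.** Apart from the appeal to (1), the assumptions on $K$ and $\mu$ entered only through (2) and (4). So (A), (B) and the almost sure convergence $n^{2/(d-1)}W_n\to0$ hold under those two conditions alone. Continuity of the curvature is not needed.

## References

1. I. Bárány, F. Fodor, V. Vígh, Intrinsic volumes of inscribed random polytopes in smooth convex bodies, *Adv. Appl. Probab.* 42 (2010), 605–619.
2. F. Besau, D. Rosen, C. Thäle, Random inscribed polytopes in projective geometries, arXiv:2005.10502.
3. K. L. Clarkson, P. W. Shor, Applications of random sampling in computational geometry, II, *Discrete Comput. Geom.* 4 (1989), 387–421.
4. B. Efron, C. Stein, The jackknife estimate of variance, *Ann. Statist.* 9 (1981), 586–596.
5. W. Hoeffding, A class of statistics with asymptotically normal distribution, *Ann. Math. Statist.* 19 (1948), 293–325.
6. R. Lachièze-Rey, G. Peccati, New Berry–Esseen bounds for functionals of binomial point processes, *Ann. Appl. Probab.* 27 (2017), 1992–2031; arXiv:1505.04640.
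7. R. Lachièze-Rey, M. Schulte, J. E. Yukich, Normal approximation for stabilizing functionals, *Ann. Appl. Probab.* 29 (2019), 931–993.
8. G. Last, G. Peccati, M. Schulte, Normal approximation on Poisson spaces: Mehler's formula, second order Poincaré inequalities and stabilization, *Probab. Theory Related Fields* 165 (2016), 667–723.
9. M. Pafis, C. Pandis, Variance lower bounds for geometric functionals of rotationally invariant log-concave random polytopes, arXiv:2608.21663.
10. M. Reitzner, Random points on the boundary of smooth convex bodies, *Trans. Amer. Math. Soc.* 354 (2002), 2243–2278.
11. M. Reitzner, Random polytopes and the Efron–Stein jackknife inequality, *Ann. Probab.* 31 (2003), 2136–2166.
12. M. Reitzner, Central limit theorems for random polytopes, *Probab. Theory Related Fields* 133 (2005), 483–507.
13. M. Reitzner, M. Sonnleitner, Central limit theorems for random boundary polytopes, arXiv:2509.20058.
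14. R. M. Richardson, V. H. Vu, L. Wu, An inscribing model for random polytopes, *Discrete Comput. Geom.* 39 (2008), 469–499.
15. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
16. C. Thäle, Central limit theorem for the volume of random polytopes with vertices on the boundary, *Discrete Comput. Geom.* 59 (2018), 990–1000.
17. N. Turchi, F. Wespi, Limit theorems for random polytopes with vertices on convex surfaces, *Adv. Appl. Probab.* 50 (2018), 1227–1245; arXiv:1706.02944.
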